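# Sharp exponential integrability of SLE Minkowski content: area bounds and an exact tail constant

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $\mu$ be the Minkowski content measure of chordal $\mathrm{SLE}_\kappa$, where $0<\kappa<8$, and let $d=1+\kappa/8$ and $q=2/(2-d)$. We prove the conformally invariant inequality
$$\log\mathbb E\,e^{\mu(f)-\mathbb E\mu(f)}\le C_\kappa\int|f|^{2/d}\,dA$$
in every simply connected domain. It follows that the diameter in Zhan's exponential integrability theorems can be replaced by the square root of the area. This normalization is optimal for every Borel set of positive finite area. For the total length of the curve in a domain $U$, we also prove that $\log\mathbb P\{\mu(U)>u\}\sim-\mathsf I\,|U|^{1-q}u^q$, where $\mathsf I$ depends only on $\kappa$.

## 1. Introduction

Fix $0<\kappa<8$ and put
$$d=1+\frac\kappa8,\qquad p=2-d,\qquad q=\frac2p.$$
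The exponents $q$ and $2/d$ are Hölder conjugate. We write $|D|$ for the area of $D$ and
$$\|f\|=\Big(\int|f|^{2/d}\,dA\Big)^{d/2}.$$

A *marked domain* is a simply connected domain $U\subsetneq\mathbb C$ with two distinct prime ends. Let $\mathbb P_U$ be the law of chordal $\mathrm{SLE}_\kappa$ between them, and let $\mu$ be the $d$-dimensional Minkowski content measure of the part of the curve inside $U$. We write $\mu(f)=\int f\,d\mu$, and we omit the subscript for $(\mathbb H;0,\infty)$. Constants $c,C\in(0,\infty)$ depend only on $\kappa$ unless stated otherwise.

### Previous results

Lawler and Rezaei [LR] constructed the Minkowski content. Rezaei and Zhan [RZ] proved that $\mu(D)$ has all moments for bounded $D$, and conjectured an exponential moment. The preprint [O] proved a tail bound $e^{-cu^q}$ for stopped Green densities integrated over an interior disk.

The best previous bound for $\mu$ is Zhan's [Z1, Theorems 1.1 and 1.2]:
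$$\mathbb E\exp\Big\{c\Big(\frac{\mu(D)}{(\operatorname{diam}D)^d}\Big)^q\Big\}\le C.\tag{1.1}$$
It holds for bounded Borel sets $D$, both for chordal SLE in $\mathbb H$ and for two-sided whole-plane SLE. Zhan also proved lower bounds for disks, which show that the exponent $q$ is optimal [Z1, Theorem 1.3].

### New results

**Theorem 1 (concentration).** Let $U$ be any marked domain and let $f$ be a real Borel function on $U$ with $\mathbb E_U\mu(|f|)<\infty$. Then
$$\log\mathbb E_U\exp\{\mu(f)-\mathbb E_U\mu(f)\}\le C\int_U|f|^{2/d}\,dA.\tag{1.2}$$
Consequently, if $0<\|f\|<\infty$, then
$$\mathbb P_U\{|\mu(f)-\mathbb E_U\mu(f)|\ge u\|f\|\}\le2e^{-cu^q},\qquad u\ge0.$$

**Theorem 2 (area replaces diameter).** Let $\mu$ be the content measure of chordal SLE in $\mathbb H$, or of two-sided whole-plane SLE from $\infty$ to $\infty$ through $0$. For every Borel set $D$ in the corresponding domain with $0<|D|<\infty$, bounded or not,
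$$\mathbb E\exp\Big\{c\Big(\frac{\mu(D)}{|D|^{d/2}}\Big)^q\Big\}\le2,\qquad \mathbb E\exp\Big\{C\Big(\frac{\mu(D)}{|D|^{d/2}}\Big)^q\Big\}=\infty.\tag{1.3}$$
In the chordal case we have, more precisely,
$$\mathbb P\{\mu(D)>u|D|^{d/2}\}\le C\,\frac{\mathbb E\mu(D)}{|D|^{d/2}}\,e^{-cu^q},\qquad u\ge1.\tag{1.4}$$

Since $|D|\le\pi(\operatorname{diam}D)^2$, this contains (1.1). The gain can be arbitrarily large. For a $1\times\varepsilon$ rectangle, (1.1) and a covering by squares give the scale $\varepsilon^{d-1}$, whereas the true scale is $\varepsilon^{d/2}$. For a disk $B(z,r)$ with $r\le\operatorname{Im}z/2$, the prefactor in (1.4) matches the one in the lower bound of [Z1, Theorem 1.3(i)].

**Theorem 3 (exact constant).** There is a constant $\mathsf F\in(0,\infty)$, depending only on $\kappa$, with the following properties. Put $\mathsf I=\sup_{s>0}(s-\mathsf Fs^{2/d})$.

(a) For every marked domain $U$ and every Borel function $f\ge0$ on $U$,
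$$\liminf_{\lambda\to\infty}\lambda^{-2/d}\log\mathbb E_Ue^{\lambda\mu(f)}\ge\mathsf F\int_Uf^{2/d}\,dA.$$

(b) If $|U|<\infty$ and $\mathbb E_U\mu(U)<\infty$, then
$$\lim_{\lambda\to\infty}\frac{\log\mathbb E_Ue^{\lambda\mu(U)}}{\lambda^{2/d}}=\mathsf F\,|U|,\qquad \lim_{u\to\infty}\frac{\log\mathbb P_U\{\mu(U)>u\}}{u^q}=-\frac{\mathsf I}{|U|^{q-1}}.$$

Part (b) applies, for example, to all bounded Lipschitz domains. The rate depends only on the area, and not on the shape of $U$ or the marked points.

Theorems 1 and 3(a) together give a complete criterion. For $f\ge0$, we have $\mathbb E_Ue^{c\mu(f)^q}<\infty$ for some $c>0$ if and only if $\mathbb E_U\mu(f)<\infty$ and $f\in L^{2/d}$.

We do not prove equality in Theorem 3(a) for general $f$. Thus for a set $D\subset\mathbb H$, the critical coefficient in (1.3) is determined only up to a factor depending on $\kappa$.

### Method and credit

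The main new ingredient is Proposition 4, which is proved with an explicit many-point supermartingale. We use stopped Green densities as in [O], and their identification with $\mu$ from [Z1]. We use none of the tail estimates of those papers.

The tiling argument for Theorem 3 follows a classical idea for self-avoiding walks crossing a square [WG]. Forcing SLE along a tube is also the basis of the lower bound in [O]. The loop-soup step in Lemma 7 is inspired by [WW].

## 2. Preliminaries

Put $\beta=8/\kappa-1$ and $\sigma=p/d=1/(q-1)$. Then $0<\sigma<p<\beta$ and $\beta q=16/\kappa>2$.

Let $\phi_U:\mathbb H\to U$ be a conformal map sending $0,\infty$ to the marked prime ends. By conformal covariance [Z1, §3.1], $\mu(f)$ under $\mathbb P_U$ has the law of $\mu\big((f\circ\phi_U)|\phi_U'|^d\big)$ under $\mathbb P$. This transformation of $f$ preserves $\|f\|$.

By [LR], $\mathbb E_U\mu(f)=\int fG_U\,dA$, where
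$$G_U(z)=c_\kappa\operatorname{crad}_U(z)^{-p}S_U(z)^\beta,\qquad S_U=\sin\arg\phi_U^{-1}.$$

In $\mathbb H$, let $g_t:H_t\to\mathbb H$ be the Loewner maps driven by $\sqrt\kappa B_t$, and let $(\mathcal F_t)$ be the Brownian filtration. For $z\in H_t$ put
$$Z_t=g_t(z)-\sqrt\kappa B_t,\qquad\theta_t=\arg Z_t,\qquad S_t=\sin\theta_t,\qquad M_t=G_{H_t}(z).$$
Set $M_t=0$ once $z$ is swallowed. Since $dZ=2Z^{-1}dt-\sqrt\kappa\,dB$, Itô's formula gives
$$\frac{dM}M=\frac{\sqrt\kappa\,\beta\cos\theta}{|Z|}\,dB,\qquad \frac{dS^\sigma}{S^\sigma}=\frac{\sqrt\kappa\,\sigma\cos\theta}{|Z|}\,dB-\frac{\kappa\sigma}2\,\frac{(\beta-\sigma)\cos^2\theta+S^2}{|Z|^2}\,dt.\tag{2.1}$$
Since $\sigma<\beta$, the second equation implies
$$\mathbb E\int_0^\infty\mathbf 1_{\{z\in H_t\}}S_t^\sigma|Z_t|^{-2}\,dt\le C.\tag{2.2}$$

For $r<\operatorname{Im}z$, let $\tau_r(z)$ be the first time the curve comes within distance $r$ of $z$. Then $M_{t\wedge\tau_r}(z)$ is a continuous martingale bounded by $Cr^{-p}$. Call its terminal value $W_r(z)$.

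By [Z1, Theorem 2.3], $\int_KW_r\,dA\to\mu(K)$ in $L^2$ for every disk $K\Subset\mathbb H$. Moreover $\mathbb EW_r=G$, and indicators of disks span a dense subspace of $L^1(G\,dA)$. Hence
$$\int fW_r\,dA\to\mu(f)\quad\text{in }L^1\text{ as }r\downarrow0\tag{2.3}$$
for every bounded Borel $f$ with compact support in $\mathbb H$.

## 3. A clock estimate

Let $\nu$ be a finite measure on $\mathbb H$ with total mass $|\nu|$. Define
$$\nu_t=\mathbf 1_{H_t}S_t^\sigma\,\nu,\qquad A_n(t)=\{z\in H_t:2^{n-1}<|Z_t(z)|\le2^n\},$$
$$\rho_t=\sum_{n\in\mathbb Z}4^{-n}\min\{1,\nu_t(A_n(t))\},\qquad T=\int_0^\infty\rho_t\,dt.$$

**Proposition 4.** For every finite measure $\nu$, we have $\mathbb Ee^{cT}\le e^{|\nu|}$.

### 3.1. A kernel

Consider functions of $(Z_1,\dots,Z_n,w)\in\mathbb H^n\times(0,\infty)$. Let $\mathcal D=\sum_i\partial/\partial(\operatorname{Re}Z_i)$, and let $\mathcal V$ be differentiation along the vector field $\dot Z_i=2/Z_i$. The generator of $(Z_t(z_i))_{i\le n}$ is $\mathcal G=\frac\kappa2\mathcal D^2+\mathcal V$. Put
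$$\mathcal E=\mathcal D+\partial_w,\qquad\mathcal AF=\frac\kappa2\mathcal E^2F+\mathcal VF+\partial_w\Big(\frac{2F}w\Big).$$
Both $\mathcal EF-\mathcal DF$ and $\mathcal AF-\mathcal GF$ are derivatives in $w$.

**Lemma 5.** There is a smooth real function $k(Z,w)$ on $\mathbb H\times(0,\infty)$ with the following properties.

1. If $k>0$, then $|Z|<w$. If $\arg Z\le\pi/2$ and $w\ge4|Z|$, then $k>0$.
2. On $\{k>0\}$ we have $\mathcal Ak\ge c|Z|^{-3/2}w^{-3/2}$ and $|\mathcal Ek|\le C|Z|^{-1/2}w^{-3/2}$.
3. $\int_0^\infty k_+\,dw\le3+\log(1/\sin\arg Z)$.
4. As $w\to\infty$, $k$ and its derivatives are $O(w^{-3/2})$, locally uniformly in $Z$.

*Proof.* Let
$$K=\frac{\sqrt{Z/w}}{w-Z}.$$
Direct differentiation gives $\mathcal EK=\chi K$ and $\mathcal AK=\Delta K$, where $\chi=\frac12(Z^{-1}-w^{-1})$ and
$$\Delta=\frac\kappa2\Big(\chi^2-\frac1{2Z^2}+\frac1{2w^2}\Big)+\frac1{Z^2}+\frac2{Zw}-\frac3{w^2}=p\,\frac{(w-Z)(w+3Z)}{Z^2w^2}.$$

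Write $\theta=\arg Z$, $\omega=-\arg(w-Z)\in(0,\pi)$ and $a=\arg K=\theta/2+\omega$. For a large constant $m\ge2$, set
$$k=|K|\,h(a),\qquad h(a)=e^{-ma}-e^{-m\pi/3}.$$
Thus $k>0$ exactly when $a<\pi/3$. Property 4 is clear.

*Property 1.* The triangle with vertices $0,w,Z$ has angles $\theta$, $\omega$ and $\pi-\theta-\omega$. If $a<\pi/3$, then $\theta<2\pi/3$ and $\omega<\pi-\theta-\omega$, so $|Z|<w$. If $w\ge4|Z|$, then $\omega\le\arcsin\frac14<\pi/12$. If also $\theta\le\pi/2$, this gives $a<\pi/3$.

*Property 3.* We have $k_+\le|K|\mathbf 1_{\{w>|Z|\}}$, so
$$\int k_+\,dw\le\int_1^\infty\frac{dv}{\sqrt v\,\max(v-1,\sin\theta)}\le3+\log\frac1{\sin\theta}.$$

*Property 2.* The chain rule, applied to $\log K=\log|K|+ia$, gives
$$\mathcal Ek=|K|\,(h\operatorname{Re}\chi+h'\operatorname{Im}\chi),$$
$$\mathcal Ak=|K|\Big[h\operatorname{Re}\Delta+h'\operatorname{Im}\Delta+\frac\kappa8(h+h'')\frac{\sin^2\theta}{|Z|^2}\Big].\tag{3.1}$$
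The bound on $\mathcal Ek$ follows from $|K\chi|=\frac12|Z|^{-1/2}w^{-3/2}$. For $\mathcal Ak$, assume $k>0$ and consider two cases.

Suppose $\theta\le\pi/3$. Then $\Delta=|\Delta|e^{-ib}$ with $b=\omega+2\theta-\arg(w+3Z)$. Since $0<\arg(w+3Z)<\theta$, we have $a\le b\le a+3\theta/2\le5\pi/6$. The last term in (3.1) is nonnegative, so
$$\mathcal Ak\ge|K\Delta|\,\big(h(a)\cos b+me^{-ma}\sin b\big).$$
The second factor is continuous and strictly positive on the compact set $\{0\le a\le\pi/3,\ a\le b\le5\pi/6\}$. For $b\ge\pi/2$ this uses $m\sin b\ge1$ and $h(a)<e^{-ma}$. Also
$$|K\Delta|=p|Z|^{-3/2}w^{-5/2}|w+3Z|\ge p|Z|^{-3/2}w^{-3/2}.$$

Suppose $\pi/3<\theta<2\pi/3$. Since $|Z|<w$, we have $|\Delta|\le8|Z|^{-2}$ and $|K|\ge\frac12|Z|^{1/2}w^{-3/2}$. The bracket in (3.1) is at least
$$e^{-ma}|Z|^{-2}\Big(\frac{3\kappa}{32}m^2-8(1+m)\Big).$$
Fixing $m$ large in terms of $\kappa$ completes the proof. ∎

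### 3.2. A supermartingale for any number of points

For a finite multiset $I\subset H_t$, define
$$L_t(I)=\int_0^\infty\max_{z\in I}k_+(Z_t(z),w)\,dw,$$
$$J_t(I)=\int_0^\infty\mathbf 1\{k(Z_t(z),w)>0\text{ for some }z\in I\}\,\frac{dw}{w^3}.$$
Both vanish when $I$ is empty. Put $P_t(I)=e^{-\delta L_t(I)}$ if $I\subset H_t$, and put $P_t(I)=J_t(I)=0$ otherwise.

**Lemma 6.** There are $\delta\in(0,\sigma]$ and $c>0$, depending only on $\kappa$, such that for all $I$ and $t$,
$$\mathbb E\Big[c\int_t^\infty P_s(I)J_s(I)\,ds\,\Big|\,\mathcal F_t\Big]\le P_t(I).$$

*Proof.* Let $I$ have $n\ge1$ points. We first smooth the maximum. Let $\Psi(y)$, $y\in\mathbb R^n$, be the mean of $\max(0,y_1-\xi_1,\dots,y_n-\xi_n)$, where the $\xi_i$ are independent with a smooth density supported in $(0,\varepsilon)$. Then $\Psi$ is smooth and convex, and it vanishes when all $y_i\le0$. Its partial derivatives $\pi_i$ satisfy
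$$\pi_i\ge0,\qquad\sum_i\pi_i\le1,\qquad\pi_i=0\ \text{ if }y_i\le0,\qquad\sum_i\pi_i=1\ \text{ if }\max_iy_i>\varepsilon.$$

Put $k_i=k(Z_i,w)$, $F=\Psi(k_1,\dots,k_n)$ and $L^\varepsilon=\int_0^\infty F\,dw$. By Lemma 5(1) and (4), $L^\varepsilon$ is smooth on $\mathbb H^n$, and derivatives in $w$ integrate to zero. Hence $\mathcal DL^\varepsilon=\int\mathcal EF\,dw$ and $\mathcal GL^\varepsilon=\int\mathcal AF\,dw$. Now
$$\mathcal AF=\sum_i\pi_i\mathcal Ak_i+\frac\kappa2\sum_{i,j}\partial_{ij}\Psi\;\mathcal Ek_i\,\mathcal Ek_j+\frac2{w^2}\Big(\sum_i\pi_ik_i-F\Big).$$
The last two terms are nonnegative, because $\Psi$ is convex and $\Psi(0)=0$. With $e_i=\int\pi_iw^{-3/2}\,dw$, Lemma 5(2) gives
$$\mathcal GL^\varepsilon\ge cJ^\varepsilon,\qquad J^\varepsilon:=\sum_ie_i|Z_i|^{-3/2},\qquad|\mathcal DL^\varepsilon|\le C\sum_ie_i|Z_i|^{-1/2}.$$

Order the points so that $|Z_1|\le\dots\le|Z_n|$. Since $\pi_j=0$ for $w\le|Z_j|$,
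$$\sum_{j\ge i}e_j\le\int_{|Z_i|}^\infty w^{-3/2}\,dw=2|Z_i|^{-1/2}.$$
Therefore
$$\Big(\sum_ie_i|Z_i|^{-1/2}\Big)^2\le2\sum_ie_i|Z_i|^{-1}\sum_{j\ge i}e_j\le4J^\varepsilon.$$
So for a small $\delta$ independent of $n$ and $\varepsilon$,
$$\mathcal Ge^{-\delta L^\varepsilon}=e^{-\delta L^\varepsilon}\Big(-\delta\,\mathcal GL^\varepsilon+\frac\kappa2\delta^2(\mathcal DL^\varepsilon)^2\Big)\le-cJ^\varepsilon e^{-\delta L^\varepsilon}.$$

Itô's formula, localized before the first swallowing time of a point of $I$, gives the assertion with $L^\varepsilon,J^\varepsilon$ in place of $L,J$. As $\varepsilon\downarrow0$ we have $L^\varepsilon\to L$. Also $J^\varepsilon\ge\int\mathbf 1\{\max_ik_i>\varepsilon\}\,w^{-3}dw$. Fatou's lemma finishes the proof. ∎

### 3.3. Proof of Proposition 4

Let $\Pi$ be a Poisson process of intensity $\nu$, independent of the curve, and let $\mathbf E$ denote averaging over $\Pi$. Put $\Xi_t=\mathbf EP_t(\Pi)$. The empty configuration contributes $e^{-|\nu|}$, so $e^{-|\nu|}\le\Xi_t\le1$.

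The definition of $L_t$ and Lemma 5(3) give
$$P_t(I\cup I')\ge P_t(I)P_t(I'),\qquad P_t(\{z\})\ge cS_t(z)^\sigma\quad(z\in H_t).$$
For a Borel set $E\subset H_t$, the independence of $\Pi\cap E$ and $\Pi\setminus E$ therefore yields
$$\Xi_t\ge\mathbf E[P_t(\Pi\setminus E)]\,\exp\int_E\big(P_t(\{z\})-1\big)\,d\nu\ge\mathbf E[P_t(\Pi);\,\Pi\cap E=\emptyset]\;e^{c\nu_t(E)}.$$
It follows that
$$\mathbf E[P_t(\Pi);\,\Pi\cap E\ne\emptyset]\ge c\,\Xi_t\min\{1,\nu_t(E)\}.$$

Apply this with $E=A_n(t)\cap\{\theta_t\le\pi/2\}$. By Lemma 5(1), $k(Z_t(z),w)>0$ for $z\in E$ and $w\in[2^{n+2},2^{n+3}]$. Summing over $n$ gives
$$\mathbf E[P_t(\Pi)J_t(\Pi)]\ge c\,\Xi_t\rho_t^+,$$
where $\rho_t^+$ is defined like $\rho_t$ but counts only points with $\theta_t\le\pi/2$.

Average Lemma 6 over the nonempty configurations. With $x_t=c\rho_t^+$ for a suitable $c$, we get
$$\mathbb E\Big[\int_t^\infty x_s\Xi_s\,ds\,\Big|\,\mathcal F_t\Big]\le\Xi_t-e^{-|\nu|}.$$
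Iterating, as in Khasminskii's lemma, gives for every $n\ge1$
$$\frac{e^{-|\nu|}}{n!}\,\mathbb E\Big(\int_0^\infty x_t\,dt\Big)^n\le\mathbb E\int_{t_1<\dots<t_n}x_{t_1}\cdots x_{t_n}\Xi_{t_n}\,dt_1\cdots dt_n\le1-e^{-|\nu|}.$$
Hence $\mathbb E\exp(\frac12\int x_t\,dt)\le e^{|\nu|}$.

By reflection symmetry, the same bound holds for the quantity $\rho^-_t$ that counts points with $\theta_t\ge\pi/2$. Since $\rho\le\rho^++\rho^-$, the Cauchy–Schwarz inequality completes the proof. ∎

## 4. Proof of Theorem 1

By conformal covariance we may take $U=\mathbb H$. By truncation and Fatou's lemma, we may assume that $f$ is bounded with compact support. Put $\nu=|f|^{2/d}\,dA$ and fix $r<\operatorname{dist}(\operatorname{supp}f,\mathbb R)$.

**Step 1: truncating each martingale.** For $z$ with $f(z)\ne0$, put
$$u_t=|f(z)|^{-p/d}M_t(z),\qquad s_t=S_t(z)^\sigma,\qquad v_t=u_t/s_t.$$
Then $u_t\,d\nu=|f|M_t\,dA$. Fix a smooth $\varphi$ with $0\le\varphi(v)\le v$, such that $\varphi=0$ on $[0,1]$ and $\varphi(v)=v$ on $[2,\infty)$. The process $Y_t=s_t\varphi(v_t)$ satisfies $|Y_t-u_t|\le2$.

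Let $\zeta$ be the minimum of $\tau_r(z)$ and the swallowing time of $z$. Before $\zeta$,
$$dY=\varphi'(v)\,du+\big(\varphi(v)-v\varphi'(v)\big)\,ds+\frac{\varphi''(v)}{2s}(du-v\,ds)^2=:a_t(z)\,dB_t+b_t(z)\,dt.$$
Set $a=b=0$ from time $\zeta$ on. The functions $\varphi-v\varphi'$ and $\varphi''$ vanish outside $[1,2]$, so (2.1) gives
$$|a_t|\le C\,\frac{s_tv_t}{|Z_t|}\mathbf 1_{\{v_t\ge1\}},\qquad|b_t|\le C\,\frac{s_t}{|Z_t|^2}\mathbf 1_{\{v_t\ge1\}}.\tag{4.1}$$

By (2.2) and the boundedness of the stopped martingale $u$,
$$\mathbb E\int|b_t|\,dt\le C,\qquad\Big(\mathbb E\int a_t^2\,dt\Big)^{1/2}\le C\big(1+|f(z)|^{-p/d}r^{-p}\big).$$
Both bounds are $\nu$-integrable, so the stochastic Fubini theorem applies. Put $\bar a_t=\int a_t\operatorname{sgn}f\,d\nu$ and $\bar b_t=\int b_t\operatorname{sgn}f\,d\nu$. Then
$$\Big|\int fW_r\,dA-\mathbb E\mu(f)-X\Big|\le4|\nu|,\qquad X:=\int_0^\infty\bar a_t\,dB_t+\int_0^\infty\bar b_t\,dt.\tag{4.2}$$

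**Step 2: comparison with the clock.** Since $pq=2$, the measure $G^q\,dA$ is conformally invariant. On $\{f\neq0\}$ we have $v_t^q\,d\nu_t=M_t^qS_t^{-1}\,dA$, because $\sigma(q-1)=1$. Changing variables to $Z_t$ and using $\beta q>2$, we get
$$\int_{A_n(t)}v_t^q\,d\nu_t\le C\int_0^\pi(\sin\theta)^{\beta q-3}\,d\theta\le C.$$

Write $y_n=\min\{1,\nu_t(A_n(t))\}$. The last display and Hölder's inequality give
$$\int_{A_n(t)\cap\{v_t\ge1\}}v_t\,d\nu_t\le Cy_n^{d/2},\qquad\nu_t\big(A_n(t)\cap\{v_t\ge1\}\big)\le Cy_n.$$
By (4.1), $|\bar b_t|\le C\rho_t$. Since $y_n\le\min\{1,4^n\rho_t\}$ and $d>1$, we also have
$$|\bar a_t|\le C\sum_n2^{-n}\min\{1,4^n\rho_t\}^{d/2}\le C\sqrt{\rho_t}.$$

**Step 3: conclusion.** Let $\lambda>0$ be a small constant. The exponential supermartingale inequality, Cauchy–Schwarz and Proposition 4 give
$$\mathbb Ee^{\lambda X}\le\big(\mathbb Ee^{C(\lambda+\lambda^2)T}\big)^{1/2}\le e^{|\nu|/2}.$$
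By (4.2), (2.3) and Fatou's lemma, $\mathbb Ee^{\lambda(\mu(f)-\mathbb E\mu(f))}\le e^{C|\nu|}$. Replacing $f$ by $f/\lambda$ proves (1.2). The tail bound follows from Chernoff's inequality, applied to multiples of $\pm f$. ∎

## 5. Proof of Theorem 3

For functions on $\mathbb H$, write $\Lambda(f)=\log\mathbb Ee^{\mu(f)}$. For a marked domain $U$, put $f_U=|\phi_U'|^d$. Then
$$\Lambda(\lambda f_U)=\log\mathbb E_Ue^{\lambda\mu(U)},\qquad\|f_U\|^{2/d}=|U|.$$
Let $C_c^+$ be the set of nonnegative continuous functions with compact support in $\mathbb H$.

Theorem 1 gives a continuity estimate. Suppose that $f,g\ge0$ have finite norms, that $\mathbb E\mu(f+g)<\infty$, and that $\|f-g\|\le s\le1$. Write $f=(1-s)g+s\big(g+(f-g)/s\big)$. Convexity of $\Lambda$ and (1.2) give
$$\Lambda(\lambda f)\le\Lambda(\lambda g)+Cs(1+\|g\|)^{2/d}\lambda^{2/d}+O(\lambda).\tag{5.1}$$
Here $O(\lambda)=o(\lambda^{2/d})$, since $d<2$.

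The plan is to make the curve build walls around a chain of rooms and then cross the rooms one after another.

### 5.1. Confinement

Let $\mu^R$ be the content measure of SLE in $\mathbb H$ stopped on leaving $B(0,R)$.

**Lemma 7.** Let $f,g\in C_c^+$ with $g<f$ on $\operatorname{supp}g$. There are $R>1$ and $c_1>0$, depending on $f,g,\kappa$, such that
$$\mathbb Ee^{\lambda\mu^R(f)}\ge c_1e^{\Lambda(\lambda g)}\qquad\text{for all }\lambda\ge0.$$

*Proof.* Call a marked domain $(V;0,y)$ *good* if
$$\mathbb H\cap B(0,r)\subset V\subset\mathbb H\cap B(0,R-1)\qquad\text{and}\qquad y\notin(-r,r).$$
Normalize $\phi_V'(0)=1$. By reflection, $\phi_V^{-1}$ is univalent on $B(0,r)$. By Koebe's distortion theorem, $\phi_V$ tends locally uniformly to the identity as $r\to\infty$, uniformly over $R$ and over good $V$. Fix $r$ so large that $(f\circ\phi_V)|\phi_V'|^d\ge g$ for every good $V$. Then $\mathbb E_Ve^{\lambda\mu(f)}\ge e^{\Lambda(\lambda g)}$.

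It therefore suffices to show that, for some $R$, the law of an initial segment of the curve dominates a nonzero mixture of the laws $\mathbb P_V$ with $V$ good.

Condition on the part of the curve after its last visit $y$ to $\{|z|=r\}$. Chordal SLE is reversible for $\kappa<8$ [Z3, MS]. So the part before $y$ is an SLE from $0$ to $y$ in the complementary component $U$ that contains $\mathbb H\cap B(0,r)$.

*Case $\kappa>4$.* The reversed curve immediately swallows a neighborhood of its starting point $\infty$. Thus $U$ is almost surely bounded. For large $R$, it is good with positive probability.

*Case $\kappa\le4$.* We use the boundary perturbation formula ([LSW]; see [KL, Proposition 3.1]). If $V\subset U$ is simply connected and agrees with $U$ near $0$ and $y$, then
$$\Phi_V\,\mathbb P_V(d\gamma)=\mathbf 1_{\{\gamma\subset V\}}\,e^{\alpha\,\mathsf m(\gamma,U\setminus V)}\,\mathbb P_U(d\gamma),\qquad\alpha=\frac{(3\kappa-8)(6-\kappa)}{4\kappa}\le\frac12.\tag{5.2}$$
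Here $\Phi_V>0$ is a normalizing constant and $\mathsf m$ is the Brownian loop measure in $U$. The quantity $\mathsf m(\gamma,U\setminus V)$ is the mass of the loops that meet both sets.

If $\alpha\le0$, let $V$ be the component of $U\cap B(0,R-1)$ containing $\mathbb H\cap B(0,r)$, with $R>2r+1$. Then $\mathbb P_U\ge\Phi_V\mathbb P_V$, as required.

If $0<\alpha\le1/2$, take a loop soup of intensity $\alpha\mathsf m$, with expectation $\mathbf E$. Remove from $U\cap B(0,R-1)$ the closures of all clusters not contained in it. We use the following facts from [SW, §§9–11]:

- The clusters are locally finite, are compactly contained in the domain, and are at positive distance from one another.
- Given the set that remains, the loops in it form a loop soup in that set.

Let $E$ be the event that the removed closures miss $B(0,2r)$. Comparison with the soup in $\mathbb H$ shows that $E$ has probability at least $1/2$ for large $R$, uniformly in $U$. On $E$, let $V$ be the remaining component containing $\mathbb H\cap B(0,r)$. It is good, and it agrees with $U$ near $0$ and $y$.

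Fix a curve $\gamma$ and a set $\mathcal S$ of loops that meet $\gamma$, with $\mathsf m(\mathcal S)<\infty$. If $\gamma\subset V$, then every loop of the soup that meets $\gamma$ lies in $V$. Computing the probability that the soup has no loop in $\mathcal S$ therefore gives
$$e^{-\alpha\mathsf m(\mathcal S)}\ge\mathbf E\big[\mathbf 1_E\mathbf 1_{\{\gamma\subset V\}}\,e^{-\alpha\mathsf m\{\ell\in\mathcal S:\,\ell\subset V\}}\big].$$
Divide by the left side and let $\mathcal S$ increase to the set of all loops that meet $\gamma$. We obtain
$$\mathbf E\big[\mathbf 1_E\mathbf 1_{\{\gamma\subset V\}}\,e^{\alpha\mathsf m(\gamma,U\setminus V)}\big]\le1.$$
By (5.2), $\mathbb P_U\ge\mathbf E[\mathbf 1_E\Phi_V\mathbb P_V]$, which is a mixture of the required kind. ∎

### 5.2. Following a tube

**Lemma 8.** Let $V$ be a marked domain and let $\psi:\mathbb H\to\Omega\subset V$ be conformal. Suppose that $\phi_V^{-1}\circ\psi$ extends continuously to $(-1,1)$ with real values and fixes $0$. For $R\ge2$, SLE in $V$ reaches $\psi(\mathbb H\cap\{|z|=R\})$ before leaving $\psi(\mathbb H\cup(-1,1))$ with probability at least $R^{-C}$.

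*Proof.* We may take $V=\mathbb H$. Parametrize the preimage of the curve under $\psi$ by capacity. Let $\tilde g_t$ be its Loewner maps and $\xi_t$ its driving function. Put $\psi_t=g_{s(t)}\circ\psi\circ\tilde g_t^{-1}$, where $s(t)$ is the original time. The coordinate change formula [LSW, §5] gives
$$d\xi_t=\sqrt\kappa\,d\tilde B_t+b_t\,dt,\qquad b_t=\Big(3-\frac\kappa2\Big)\frac{\psi_t''(\xi_t)}{\psi_t'(\xi_t)}.$$

Stop at time $R^2$ or when $|\xi_t|=\frac12\sqrt{1+t}$, whichever comes first. Until then, comparison in the Loewner equation gives $\pm\tilde g_t(\pm1)\ge\sqrt{1+t}$. In particular, the preimage curve stays in a compact subset of $\mathbb H\cup(-1,1)$.

By reflection, $\psi_t$ is univalent on $B(\xi_t,\frac12\sqrt{1+t})$. Bieberbach's inequality gives $|b_t|\le C/\sqrt{1+t}$. Hence $\int b_t^2\,dt\le C\log R$ up to the stopping time.

Let $E$ be the event that $|\xi_t|<\frac12\sqrt{1+t}$ for all $t\le R^2$. Let $\mathbb Q$ be the measure, given by Girsanov's theorem, that removes the stopped drift. Brownian scaling and independence of increments over the intervals $[4^j,4^{j+1}]$ give $\mathbb Q(E)\ge R^{-C}$. Also
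$$\mathbb Q(E)^2\le\mathbb P(E)\,\mathbb E\big[(d\mathbb Q/d\mathbb P)^2\big]\le R^C\,\mathbb P(E).$$
On $E$ the preimage hull attains half-plane capacity $2R^2$, so it reaches radius $R$. ∎

### 5.3. One room

A *room* is a bounded smooth Jordan domain $Q$ with marked boundary points $a,b$. We say that a marked domain $(H;x,y)$ *$\eta$-encloses* $Q$ if the following conditions hold.

- $\overline Q\subset H$, and every point of $\partial Q$ is within distance $\eta$ of $\partial H$.
- There are crosscuts $\ell^-$ and $\ell^+$ of $H$ that separate $\overline Q$ from $x$ and from $y$, respectively.
- Each of $\ell^-\cup\{a\}$ and $\ell^+\cup\{b\}$ lies in a connected subset of $H$ of diameter at most $\eta$.

**Lemma 9.** Let $Q$ be a room and let $g\in C_c^+$ satisfy $g<f_Q$. There are $\eta,c_1>0$, depending on $Q,g,\kappa$, with the following property. If $H$ $\eta$-encloses $Q$, then SLE in $H$ has a stopping time $\tau$, before it reaches $\ell^+$, at which its content measure $\mu_\tau$ satisfies
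$$\mathbb E_He^{\lambda\mu_\tau(Q)}\ge c_1e^{\Lambda(\lambda g)}\qquad\text{for all }\lambda\ge0.$$

*Proof.* Choose $f\in C_c^+$ with $f<f_Q$ and with $g<f$ on $\operatorname{supp}g$. Take $R$ and $c_1$ from Lemma 7.

Put $z_0=\phi_Q(i)$. Consider any sequence of domains $H$ that $\eta$-enclose $Q$, with $\eta\to0$. Let $F_H$ and $F_Q$ be the Riemann maps onto the unit disk normalized at $z_0$. Carathéodory's kernel theorem gives $F_H\to F_Q$ locally uniformly on $Q$.

By the Beurling estimate, connected subsets of $H$ of small diameter have uniformly small images under $F_H$. Apply this to the connected sets in the definition, extended by short arcs into $Q$. It follows that $F_H(\ell^-)\to F_Q(a)$ and $F_H(\ell^+)\to F_Q(b)$. The separation property then gives $F_H(x)\to F_Q(a)$ and $F_H(y)\to F_Q(b)$.

Normalize $\phi_H$ by $|\phi_H^{-1}(z_0)|=1$. We have shown that $\phi_H\to\phi_Q$ locally uniformly and that $\phi_H^{-1}(\ell^+)\to\infty$. So for small $\eta$,
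$$f_H\ge f,\qquad\phi_H(\operatorname{supp}f)\subset Q,\qquad\phi_H^{-1}(\ell^+)\cap B(0,2R)=\emptyset.$$
Let $\tau$ be the time at which the preimage of the curve under $\phi_H$ leaves $B(0,R)$, and apply Lemma 7. ∎

Suitable rooms always exist. If $U$ is a marked domain and $g\in C_c^+$ satisfies $g<f_U$, then there is a room $Q\Subset U$ with $g<f_Q$. Indeed, take
$$\phi_Q(z)=\phi_U\Big(\frac{z+i\varepsilon}{1-i\varepsilon z}\Big)$$
with $\varepsilon$ small.

### 5.4. A chain of rooms

Let $\square$ be the unit square, marked at two opposite corners.

**Lemma 10.** (a) Let $Q_1,\dots,Q_n$ be rooms with disjoint closures contained in a marked domain $V$. Let $g_j\in C_c^+$ satisfy $g_j<f_{Q_j}$. There is $C_1<\infty$ such that for all $\lambda_1,\dots,\lambda_n\ge0$,
$$\log\mathbb E_V\exp\sum_j\lambda_j\mu(Q_j)\ge\sum_j\Lambda(\lambda_jg_j)-C_1.$$

(b) Let $g\in C_c^+$ satisfy $g<f_\square$. There is $C_g<\infty$ such that for all odd $N\ge3$ and all $\lambda\ge0$,
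$$\Lambda(N^d\lambda f_\square)\ge N^2\big(\Lambda(\lambda g)-C_g\big).$$

*Proof.* (a) Let $a_j,b_j$ be the marked points of $Q_j$. Choose $\eta$ small enough for Lemma 9 to apply to every room.

*The tube.* Join each $b_j$ to $a_{j+1}$, and join $b_n$ to the target of $V$, by disjoint smooth arcs outside the rooms. Attach one more short arc at $a_1$, with free end $o$. Let $\Sigma$ be the union of these arcs and the closed rooms.

Draw a simple path in $V\setminus\Sigma$ from the starting point of $V$ to $o$, as follows:

1. Go to a point near $o$.
2. Run along the left side of $\Sigma$ until just past $Q_n$, turn towards $\Sigma$, and run back.
3. Pass around $o$, make the same round trip on the right side, and end at $o$.

All four passes stay at distance much less than $\eta$ from $\Sigma$. Thicken the path to a thin simply connected tube $\Omega\subset V\setminus\Sigma$. We require that $\Omega$ agrees with $V$ near the starting point, and that its closure in $V$ meets $\Sigma$ only at $o$.

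Let $\psi:\mathbb H\to\Omega$ send $0$ to the starting point and $\infty$ to $o$, scaled so that Lemma 8 applies. Choose $R$ so that the end cap $\psi(\mathbb H\cap\{|z|\ge R\})$ lies in a small neighborhood of $o$.

*The walls.* With probability at least $R^{-C}$, the curve stays in the tube until it reaches the cap. On this event, let $H$ be the remaining marked domain. It contains $\Sigma$ and the open cap. These two sets contain an arc from the tip to the target that passes through the rooms in order.

The curve has met every cross-section of the tube before the cap. Hence every point of $\partial Q_j$ is within $\eta$ of $\partial H$. For the same reason, short segments transverse to $\Sigma$, placed just before $a_j$ and just after $b_j$, contain crosscuts $\ell_j^-$ and $\ell_j^+$ of $H$.

The arc from the tip to the target crosses each of these disjoint crosscuts exactly once. So they separate the tip from the target in the order $\ell_1^-,\ell_1^+,\dots,\ell_n^-,\ell_n^+$, with $\overline{Q_j}$ between $\ell_j^-$ and $\ell_j^+$. Thus $H$ $\eta$-encloses every room.

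*Crossing the rooms.* Apply Lemma 9 to $Q_1$. At its stopping time, the part of $H$ beyond $\ell_1^+$ is untouched. So the new domain still $\eta$-encloses $Q_2,\dots,Q_n$. Continuing with the strong Markov property, we get
$$\mathbb E_V\exp\sum_j\lambda_j\mu(Q_j)\ge R^{-C}\prod_jc_1(Q_j,g_j)\,e^{\Lambda(\lambda_jg_j)}.\tag{5.3}$$
This proves (a).

(b) Choose a room $Q\Subset\square$ with $g<f_Q$. Take $V=N\square$ and place a translate of $Q$ in each of its $N^2$ unit cells. Order the cells row by row in alternating directions. Since $N$ is odd, this order starts and ends at the marked corners.

The arcs and the tube can be drawn so that the picture in each cell is one of finitely many patterns, independent of $N$. The tube then has length $O(N^2)$, width bounded below, and a fixed shape near each end. The constants here depend on $g$ but not on $N$.

Fix reference points $z_0,z_1\in\Omega$ near the two ends. The quasihyperbolic metric dominates the hyperbolic metric up to a constant factor, so their hyperbolic distance in $\Omega$ is $O(N^2)$. Hence
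$$\log|\psi^{-1}(z_1)|-\log|\psi^{-1}(z_0)|=O(N^2).$$
By reflection and Koebe's theorem at the two ends, we may take $|\psi^{-1}(z_0)|$ and $R/|\psi^{-1}(z_1)|$ to be large constants. Thus $\log R=O(N^2)$.

All the rooms have the same constant $c_1$. So (5.3) with $\lambda_j=\lambda$, together with scaling, proves (b). ∎

### 5.5. Conclusion

**The square.** Let $\mathsf F_-$ and $\mathsf F_+$ be the lower and upper limits of $\lambda^{-2/d}\Lambda(\lambda f_\square)$ as $\lambda\to\infty$. We have $G_\square\le C\operatorname{dist}(\cdot,\partial\square)^{-p}$ and $p<1$, so $\mathbb E_\square\mu(\square)<\infty$. Theorem 1 gives $\mathsf F_+<\infty$.

Let $N\to\infty$ in Lemma 10(b) and use monotonicity of $\Lambda$. This gives
$$\mathsf F_-\ge\lambda^{-2/d}\big(\Lambda(\lambda g)-C_g\big)\qquad\text{for every }\lambda>0.$$
Since $\Lambda(\lambda g)\ge\lambda\,\mathbb E\mu(g)$, we get $\mathsf F_->0$. Now take the upper limit as $\lambda\to\infty$, and then let $g\to f_\square$ in norm. By (5.1), $\mathsf F_-\ge\mathsf F_+$. Define $\mathsf F$ to be the common value.

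By scaling and (5.1), for every $\varepsilon>0$, each square $\square'$ compactly contains a room $Q$ with a function $g<f_Q$ such that
$$\liminf_{\lambda\to\infty}\lambda^{-2/d}\Lambda(\lambda g)\ge\mathsf F\,|\square'|-\varepsilon.\tag{5.4}$$

**Part (a).** Lemma 10(a) and (5.4) prove the claim for nonnegative linear combinations of indicators of finitely many disjoint squares compactly contained in $U$. By density and (5.1), it extends to bounded $f\ge0$ with compact support. By monotonicity, it extends to all $f\ge0$.

**Part (b).** The lower bound for the first limit is part (a). For the upper bound, let $g\in C_c^+$ satisfy $g<f_U$, and choose a room $Q\Subset U$ with $g<f_Q$.

Place $\overline Q$ inside a large square $V$, marked at opposite corners. Fill $V\setminus\overline Q$, up to an arbitrarily small area, with finitely many disjoint squares. Apply Lemma 10(a) to $Q$ and to rooms in these squares. By (5.4) and the result for the square $V$,
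$$\mathsf F\,|V|\ge\limsup_{\lambda\to\infty}\lambda^{-2/d}\Lambda(\lambda g)+\mathsf F\,(|V|-|Q|).$$
So the upper limit is at most $\mathsf F|Q|\le\mathsf F|U|$. Letting $g\to f_U$ in norm and using (5.1) proves the first limit.

For every real $s$ we now have
$$\lambda^{-2/d}\log\mathbb E_Ue^{s\lambda\mu(U)}\to\mathsf F\,|U|\,s_+^{2/d}.$$
For $s<0$ this follows from Jensen's inequality and $\mu(U)\ge0$. The limit is finite and differentiable in $s$. The Gärtner–Ellis theorem therefore applies to $\mu(U)/\lambda^{p/d}$ at speed $\lambda^{2/d}$, with rate function $\mathsf I\,|U|^{1-q}x^q$ for $x\ge0$. Taking $u=\lambda^{p/d}$ gives the second limit. ∎

## 6. Proof of Theorem 2

### 6.1. A localized tail bound

Let $U$ be a marked domain. Let $f\ge0$ satisfy $0<\|f\|<\infty$ and $\mathbb E_U\mu(f)\le a<\infty$. We claim that
$$\mathbb P_U\{\mu(f)>a+u\}\le\frac{\mathbb E_U\mu(f)}a\,e^{-c(u/\|f\|)^q},\qquad u\ge0.\tag{6.1}$$

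We may take $U=\mathbb H$. Put $N_t=\mathbb E[\mu(f)\mid\mathcal F_t]$. By the domain Markov property and [LR], the content accumulated after time $t$ is, given $\mathcal F_t$, the content measure of SLE inside $H_t$. Theorem 1 in $H_t$ gives
$$\mathbb E[e^{\lambda\mu(f)}\mid\mathcal F_t]\le\exp\{\lambda N_t+C(\lambda\|f\|)^{2/d}\}.$$
Both sides are continuous in $t$, because the filtration is Brownian. So the inequality also holds at $\tau=\inf\{t:N_t=a\}$ when $\tau<\infty$.

On $\{\mu(f)>a\}$ we have $\tau<\infty$, and $\mathbb P\{\tau<\infty\}\le N_0/a$. Chernoff's inequality, applied conditionally on $\mathcal F_\tau$, proves (6.1).

### 6.2. The chordal upper bounds

Since $\beta>p$, we have $G(z)\le C|z|^{-p}$. By rearrangement, $\mathbb E\mu(D)\le C_0|D|^{d/2}$ for a constant $C_0$.

For $u\ge2C_0$, inequality (1.4) follows from (6.1) with $a=C_0|D|^{d/2}$. For $1\le u\le2C_0$, it follows from Markov's inequality. Integrating the tail gives the first assertion of (1.3).

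### 6.3. The whole-plane upper bound

We use three known facts.

1. The two-sided whole-plane curve is reversible and invariant under scaling and rotation. Given its first arm up to a stopping time, the rest is a two-sided radial SLE through $0$. Given the whole first arm, the second arm is a chordal SLE [Z2, §2.2].
2. Up to the hitting time $\tau_r$ of $\overline{B(0,r)}$, two-sided radial SLE in $U$ has density $M_{\tau_r}(0)\mathbf 1_{\{\tau_r<\infty\}}/G_U(0)$ with respect to $\mathbb P_U$. Under this law, the angle $\theta_t(0)$ is a recurrent diffusion on $(0,\pi)$ in radial time [LR].
3. Consider two-sided radial SLE in the unit disk from $1$ to $-1$, stopped at $0$. The probability that it returns to radius $e^{-j}$ after reaching radius $e^{-j-n}$ is at most $Ce^{-cn}$ [L, Theorem 3].

Let $\mu^-$ be the content measure of the first arm. We first prove that
$$\mathbb P\{\mu^-(D)>u\}\le Ce^{-cu^q}\qquad\text{if }|D|\le16\text{ and }D\cap\overline{B(0,1)}=\emptyset.\tag{6.2}$$
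By monotone convergence, we may assume that $D\subset B(0,R/2)$ for some $R\ge4$.

Stop the first arm at the first time after hitting radius $R'$ at which $\theta_t(0)=\pi/2$. By recurrence and scaling, the remaining domain contains $B(0,R)$ with probability tending to $1$ as $R'\to\infty$. So it suffices to prove (6.2), with uniform constants, for the two-sided radial law $\mathbb P^*$ in a domain $U\supset B(0,R)$ with $S_U(0)=1$.

Koebe's theorem gives $G_U\le CG_U(0)$ on $D$. Hence $\mathbb E_U\mu(D)\le CG_U(0)\le a$ for a constant $a$. By fact 3 and Koebe's theorem, the first arm leaves $B(0,1)$ after $\tau_r$ with probability at most $Cr^c$. Fact 2 and (6.1) now give, for $0<r\le1$,
$$\mathbb P^*\{\mu^-(D)>a+u\}\le\frac{Cr^{-p}}{G_U(0)}\,\mathbb P_U\{\mu(D)>a+u\}+Cr^c\le Cr^{-p}e^{-cu^q}+Cr^c.$$
Choosing $r=\exp(-cu^q/(2p))$ proves (6.2).

By reversibility, the second arm satisfies the same bound. Thus, for sets $D$ as in (6.2), $\mu(D)$ is bounded in the Orlicz norm
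$$\|X\|_*=\inf\{t>0:\mathbb Ee^{|X/t|^q}\le2\}.$$
By scaling,
$$\big\|\mu\{2^{-j-1}<|z|\le2^{-j}\}\big\|_*\le C2^{-jd}.$$
Summing over $j\ge0$ bounds $\|\mu(\overline{B(0,1)})\|_*$. Hence $\|\mu(D)\|_*\le C$ whenever $|D|=1$. Scaling gives the first assertion of (1.3).

### 6.4. Divergence

Let $U$ be a marked domain, and let $f\ge0$ satisfy $0<\|f\|<\infty$. The functions $\mathsf Ix^q$ and $\mathsf F\lambda^{2/d}$ are Legendre conjugate. If $\mathbb E_U\exp\{b(\mu(f)/\|f\|)^q\}$ were finite for some $b>\mathsf I$, Young's inequality would contradict Theorem 3(a). Hence
$$\mathbb E_U\exp\{b(\mu(f)/\|f\|)^q\}=\infty\qquad\text{for every }b>\mathsf I.\tag{6.3}$$
Taking $f=\mathbf 1_D$ proves the second assertion of (1.3) in the chordal case.

In the whole-plane case, let $U$ be the domain of the second arm given the first. By scaling and rotation invariance, $p_0=\mathbb P\{z\in U\}$ is the same for all $z\ne0$. It is positive because $U$ is open and nonempty.

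Since $\mathbb E|D\cap U|=p_0|D|$, the event $|D\cap U|\ge p_0|D|$ has positive probability. On this event, apply (6.3) to the second arm with $f=\mathbf 1_{D\cap U}$. This gives divergence in (1.3) for every $C>\mathsf I\,p_0^{1-q}$. ∎
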